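\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Flat}{\mathbf{Flat}}
\newcommand{\Geom}{\mathbf{Geom}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mod}[1]{\T\textrm{-mod}(#1)}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Sections of geometric morphisms\\ and the characterization of theories of presheaf type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
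We give a short proof of Caramello's semantic characterization of the geometric theories classified by a presheaf topos. The proof shows that the last of the three conditions in the characterization follows from the first two, and that these need only be checked on the universal model. It rests on one observation: for a small full subcategory $\K$ of finitely presentable models, any section of the canonical geometric morphism from $[\K,\Set]$ to the classifying topos is an inverse to it.
\end{abstract}

\tableofcontents

\section{Introduction}

A geometric theory $\T$ is \emph{of presheaf type} \cite{Beke} when its classifying topos $\Set[\T]$ is equivalent to $[\C,\Set]$ for some small category $\C$.

Cartesian theories are the basic examples. Sufficient conditions covering further theories were given by Johnstone \cite{Diers}, Vickers \cite{Vickers} and Beke \cite{Beke}. Necessary and sufficient conditions on the models of $\T$ in arbitrary toposes were found by Caramello \cite[Theorem 5.1]{Ext}; see also Chapter 6 of her book \cite{TST}. Fix a small full subcategory $\K$ of finitely presentable set-based models. A flat functor $F$ from $\K\op$ to a topos determines a model $LF$ in that topos, and a model $M$ determines a functor $H_M$ on $\K\op$, whose value at $c$ is the object of homomorphisms from $c$ to $M$. Her theorem says that $\T$ is classified by $[\K,\Set]$ exactly when
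\begin{enumerate}[(i)]
\item every $H_M$ is flat;
\item every $M$ is recovered as $LH_M$;
\item one of three further conditions holds, for instance that $H_M$ commutes with inverse image functors, or that $L$ is full and faithful.
\end{enumerate}

The proof in \cite{Ext} establishes sufficiency twice, for two different forms of (iii). To compare these forms, it uses a general adjunction between categories of topos-valued functors \cite[\S3.4]{Ext} and the theory of strong finite presentability \cite[\S4.3]{Ext}. The latter relies on the fact, taken from \cite{Syn}, that the finitely presentable models of a theory of presheaf type are presented by geometric formulae.

In this paper we prove the theorem without these tools, by showing that (iii) is not needed for sufficiency. Conditions (i) and (ii), applied to the universal model, give a section $h$ of the canonical morphism $p:[\K,\Set]\to\Set[\T]$. The other composite $hp$ is a diagram of \emph{set-valued} flat functors. Since the objects of $\K$ are finitely presentable, such a diagram is determined by its image under $L$, and this forces $hp\cong 1$. Nothing then remains to be compared, because all three forms of (iii) hold when $p$ is an equivalence.

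Several ingredients are borrowed. The necessity argument is Caramello's Yoneda representation of flat functors \cite{Yon}. The plan of testing $hp$ on the objects of $\K$ also occurs in \cite{Ext}, where (iii) is assumed in order to carry out the test. Lemma \ref{ind} is a classical fact about ind-objects \cite[Expos\'e I, \S8]{SGA}. The idea that a retract of a presheaf topos is controlled by its set-valued points goes back to Johnstone and Joyal \cite{JJ}, and is related to the Scott adjunction of Henry and Di Liberti \cite{Henry,DL}; we use none of their results. What we add is the use of Lemma \ref{ind} in place of (iii). We have not found the resulting redundancy of (iii) in the literature.

The paper is organized as follows.

In section \ref{prelim}, we state the three textbook results that we assume, and construct the functors and arrows named in the theorem.

In section \ref{criteria}, we prove the theorem. As in the proof given in \cite{Ext}, `classified by $[\K,\Set]$' refers to the canonical morphism $p$; arbitrary equivalences with a presheaf topos are treated in a corollary.

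In section \ref{examples}, we show by examples that this reading is forced, and that the remaining hypotheses are needed.

\section{Flat functors and models}\label{prelim}

\subsection{Background}

Throughout, `topos' means Grothendieck topos and $\T$ is a geometric theory over a many-sorted signature $\Sigma$. We write $\gamma^*$ for the inverse image of the geometric morphism from a topos to $\Set$, and $X^*:\E\to\E/X$ for the inverse image functor associated with an object $X$ of $\E$.

Let $\K$ be a small category. We put $Yc=\K(c,-)$ and $yc=\K(-,c)$. For $F:\K\op\to\E$ and $Q:\K\to\Set$, the tensor product $F\otimes Q$ is the colimit in $\E$ with universal arrows
\[
\kappa_{c,q}:Fc\to F\otimes Q\quad (c\in\K,\ q\in Qc),\qquad
\kappa_{c,q}\circ Fu=\kappa_{d,Qu(q)}\quad (u:c\to d).
\]
The functor $F$ is \emph{flat} if $F\otimes-$ preserves finite limits. We assume the following standard results.

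\begin{enumerate}[(A)]
\item \emph{Classifying toposes} \cite[D3.1]{El}. Inverse image functors preserve $\T$-models. There is a model $U$ in a topos $\Set[\T]$ such that $f\mapsto f^*U$ is an equivalence $\Geom(\E,\Set[\T])\to\Mod{\E}$ for every topos $\E$.

\item \emph{Diaconescu's theorem} \cite[Chapter VII]{MM}. The functor $g\mapsto g^*Y$ is an equivalence $\Geom(\E,[\K,\Set])\to\Flat(\K\op,\E)$, and the morphism corresponding to $F$ has inverse image $F\otimes-$. A functor $F:\K\op\to\Set$ is flat if and only if its category of elements $\int F$ is filtered.

\item \emph{Set-based models} \cite[D1.2, D2.4]{El}. A model in $[\K,\Set]$ is the same as a functor $\K\to\Mod{\Set}$. The category $\Mod{\Set}$ has filtered colimits, computed as in $\Set$ on each sort and each relation symbol.
\end{enumerate}

A set-based model $c$ is \emph{finitely presentable} if $\Hom(c,-):\Mod{\Set}\to\Set$ preserves filtered colimits.

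\subsection{The model associated with a flat functor}

From now on $\K$ is a small full subcategory of $\Mod{\Set}$. Its inclusion is a model $P$ in $[\K,\Set]$. Let
\[
p:[\K,\Set]\to\Set[\T]
\]
be the morphism with $p^*U\cong P$. We say that $\T$ is \emph{classified by $[\K,\Set]$} if $p$ is an equivalence. For each topos $\E$, define
\[
L:\Flat(\K\op,\E)\to\Mod{\E},\qquad LF=F\otimes P.
\]
Under (A) and (B), this functor is composition with $p$. In \cite{Ext} it is called $u^{\T}_{(\K,\E)}$, and $LF$ is written $\tilde F(M_{\T})$.

For a sort $A$, the object $(LF)A$ has colimit arrows $\kappa_{c,a}:Fc\to(LF)A$, indexed by $c\in\K$ and $a\in cA$. Inverse image functors preserve colimits, so there are isomorphisms
\begin{equation}\label{basechange}
f^*LF\cong Lf^*F
\end{equation}
identifying $f^*\kappa_{c,a}$ with $\kappa_{c,a}$. If $F$ is set-valued, then
\begin{equation}\label{filtered}
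LF\cong\colim_{(d,x)\in\int F}d .
\end{equation}
Indeed, by (C), at a sort $A$ both sides consist of the triples $(d,x\in Fd,a\in dA)$ modulo the same relations, and likewise at a relation symbol. In particular $L(yc)\cong c$, with $\kappa_{c,a}(1_c)$ corresponding to $a$.

\subsection{Homomorphism objects and canonical arrows}

Let $M$ be a model in $\E$ and $c\in\K$. Define $H_Mc$ as the subobject of $\prod_A\prod_{a\in cA}MA$ on which the projections $\ev_{c,a}$ satisfy
\[
Mg\circ\langle \ev_{c,a_1},\dots,\ev_{c,a_n}\rangle=\ev_{c,g(\vec a)},\qquad
\langle \ev_{c,b_1},\dots,\ev_{c,b_m}\rangle\textrm{ factors through }MR,
\]
for all function symbols $g$ with arguments $\vec a$ in $c$, and all relation symbols $R$ with $\vec b\in cR$. An arrow $X\to H_Mc$ is thus a homomorphism of $\Sigma$-structures $c\to\E(X,M)$. Since $\gamma^*$ is left adjoint to global sections, this is the same as a homomorphism $\gamma^*c\to X^*M$ in $\E/X$. So $H_Mc$ is the object of homomorphisms $Hom^{\E}(\gamma^*c,M)$ of \cite{Ext}. The rule $\ev_{c,a}\circ H_Mu=\ev_{d,u(a)}$, for $u:c\to d$, makes $H_M$ a functor $\K\op\to\E$.

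The theorem refers to three canonical arrows. They are determined by the following equations, as the $\ev_{c,a}$ are jointly monic and the $\kappa_{c,a}$ jointly epic:
\begin{equation}\label{arrows}
\begin{aligned}
\eta_F&:F\to H_{LF}, & \ev_{c,a}\circ\eta_F(c)&=\kappa_{c,a} &&(F\textrm{ flat}),\\
\varepsilon_M&:LH_M\to M, & \varepsilon_M\circ\kappa_{c,a}&=\ev_{c,a} &&(H_M\textrm{ flat}),\\
\beta_{f,M}&:f^*H_M\to H_{f^*M},\quad & \ev_{c,a}\circ\beta_{f,M}(c)&=f^*\ev_{c,a} &&(f:\mathcal F\to\E).
\end{aligned}
\end{equation}

Let us check that they exist. For $\beta$, this holds because $f^*$ preserves each of the conditions defining $H_Mc$. Next, for $F$ flat, a family of arrows $(LF)A\to MA$ amounts to a family $t_{c,a}:Fc\to MA$ with $t_{c,a}\circ Fu=t_{d,u(a)}$. By flatness the arrows $\langle\kappa_{c,a_1},\dots,\kappa_{c,a_n}\rangle$ cover $(LF)A_1\times\dots\times(LF)A_n$, and those with $\vec a\in cR$ cover $(LF)R$. So the family is a homomorphism exactly when each $(t_{c,a})_a$ factors through $H_Mc$. This gives a bijection $\Hom(LF,M)\cong\Nat(F,H_M)$, under which $\eta_F$ and $\varepsilon_M$ correspond to identities.

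Finite presentability will enter the proof of the theorem only through the following lemma.

\begin{lemma}\label{ind}
Suppose that the objects of $\K$ are finitely presentable. Then for flat $F:\K\op\to\Set$ there is a bijection $Fc\cong\Hom(c,LF)$, natural in $c\in\K$ and in $F$.
\end{lemma}

\begin{proof}
The colimit (\ref{filtered}) is filtered and $\K$ is full, so
\[
\Hom(c,LF)\cong\colim_{(d,x)\in\int F}\K(c,d)\cong Fc .
\]
The second bijection is the canonical presentation of $F$ as a colimit of representables. Both bijections are natural in $c$ and $F$.
\end{proof}

\section{Criteria for presheaf type}\label{criteria}

\subsection{The main theorem}

We label the following conditions as in \cite[Theorem 5.1]{Ext}. Each is required in every topos $\E$, and (ii) presupposes (i).
\begin{enumerate}[(i)]
\item $H_M$ is flat for every model $M$ in $\E$.
\item $\varepsilon_M$ is an isomorphism for every model $M$ in $\E$.
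\item
\begin{enumerate}[(a)]
\item $\beta_{f,M}$ is an isomorphism for every model $M$ in $\E$ and every geometric morphism $f:\mathcal F\to\E$;
\item $\eta_F$ is an isomorphism for every flat functor $F:\K\op\to\E$;
\item $L:\Flat(\K\op,\E)\to\Mod{\E}$ is full and faithful.
\end{enumerate}
\end{enumerate}

\begin{theorem}\label{main}
Let $\T$ be a geometric theory and $\K$ a small full subcategory of $\Mod{\Set}$ whose objects are finitely presentable. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\T$ is classified by $[\K,\Set]$;
\item conditions {\upshape(i)}, {\upshape(ii)} and all of {\upshape(iii)(a)}, {\upshape(b)}, {\upshape(c)} hold;
\item conditions {\upshape(i)} and {\upshape(ii)} hold;
\item $U\cong LG$ for some flat functor $G:\K\op\to\Set[\T]$.
\end{enumerate}
In particular, under {\upshape(i)} and {\upshape(ii)} the three forms of {\upshape(iii)} are equivalent, and $\T$ is classified by $[\K,\Set]$ if and only if {\upshape(i)}, {\upshape(ii)} and any one of these forms hold.
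\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. As $p$ is an equivalence, so is $L$ in every topos. This gives (iii)(c). For $F$ flat, $c\in\K$ and $X\in\E$, we have bijections
\[
\E(X,Fc)\cong\Nat(\gamma^*yc,X^*F)\cong\Hom(\gamma^*c,X^*LF)\cong\E(X,H_{LF}c).
\]
The first is the Yoneda lemma, combined with the adjunction between $\gamma^*$ and global sections of $\E/X$. The second applies the equivalence $L$ in $\E/X$, using (\ref{basechange}) and $L(yc)\cong c$. An arrow $x:X\to Fc$ goes to the transformation $1_c\mapsto x$, and then to the homomorphism $a\mapsto\kappa_{c,a}\circ x$. So the composite bijection is composition with $\eta_F(c)$, which proves (iii)(b).

Every model is isomorphic to one of the form $LF$, so in the remaining conditions we may take $M=LF$. Then $H_M\cong F$ is flat, which is (i). By (\ref{arrows}),
\[
\varepsilon_{LF}\circ L\eta_F=1_{LF}\qquad\textrm{and}\qquad
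\beta_{f,LF}\circ f^*\eta_F=\eta_{f^*F},
\]
as one sees by composing the first equation with the $\kappa_{c,a}$ and the second with the $\ev_{c,a}$. Since $\eta_F$ and $\eta_{f^*F}$ are invertible, (ii) and (iii)(a) follow.

$(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(4)$, take $G=H_U$.

$(4)\Rightarrow(1)$. Let $h:\Set[\T]\to[\K,\Set]$ be the morphism corresponding to $G$. Then
\[
(ph)^*U\cong h^*P\cong LG\cong U,
\]
so $ph\cong1$ by (A). The morphism $hp$ corresponds to the flat functor $F=p^*G:\K\op\to[\K,\Set]$, and
\[
LF\cong p^*LG\cong p^*U\cong P.
\]
Evaluation at an object $d$ of $\K$ is an inverse image functor $[\K,\Set]\to\Set$. Hence $F_d=F(-)(d)$ is a set-valued flat functor, and $LF_d\cong(LF)(d)\cong d$ naturally in $d$. Lemma \ref{ind} now gives
\[
F(c)(d)\cong\Hom(c,LF_d)\cong\Hom(c,d)=Y(c)(d),
\]
naturally in $c$ and $d$. Thus $F\cong Y$, and $hp\cong1$ by (B).
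\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item The proof uses (i) and (ii) only for $M=U$. Moreover, (4) allows any flat functor $G$ and any isomorphism $LG\cong U$; it says precisely that $p$ has a section up to isomorphism.
\item We did not assume that $\T$ has enough set-based models, and no completeness theorem was used.
\end{enumerate}
\end{remarks}

\subsection{Arbitrary presheaf representations}

We can now allow any equivalence between $\Set[\T]$ and a presheaf topos.

\begin{corollary}\label{abstract}
Let $\T$ be a geometric theory.
\begin{enumerate}[\upshape(a)]
\item For a small category $\C$, the toposes $\Set[\T]$ and $[\C,\Set]$ are equivalent if and only if $\C$ is equivalent to a small full subcategory $\K$ of finitely presentable models satisfying {\upshape(i)} and {\upshape(ii)}.
\item If $\K$ is a small skeleton of the category of all finitely presentable models, then $\T$ is of presheaf type if and only if {\upshape(i)} and {\upshape(ii)} hold for $\K$.
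\end{enumerate}
\end{corollary}

\begin{proof}
The `if' directions follow from Theorem \ref{main}. Conversely, suppose that $[\C,\Set]$ contains a universal model, that is, a functor $V:\C\to\Mod{\Set}$ with the property in (A). Then $F\mapsto F\otimes V$ is an equivalence $\Flat(\C\op,\Set)\to\Mod{\Set}$ sending $yc$ to $Vc$. Filtered colimits of flat functors are computed pointwise, so each $yc$ is finitely presentable. Hence $V$ is full and faithful, with finitely presentable values.

For (a) let $\K$ be the full image of $V$, and for (b) let it be the given skeleton. In both cases $V\cong P\circ v$ for a functor $v:\C\to\K$. Precomposition with $v$ is the inverse image of a geometric morphism $g:[\C,\Set]\to[\K,\Set]$, and $V\cong g^*P\cong L(g^*Y)$. So assertion (4) of Theorem \ref{main} holds, and with it (i) and (ii).
\end{proof}

\section{Examples}\label{examples}

\subsection{A non-canonical equivalence}

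Let $\T$ be the propositional theory with symbols $R_1,R_2,\dots$ and axioms $R_{n+1}\vdash R_n$. A model is a descending chain of subterminal objects, that is, a flat functor on $\mathbb N\op$. So $\Set[\T]\simeq[\mathbb N,\Set]$. The set-based models form the chain $0<1<\dots<\omega$, in which all but $\omega$ are finitely presentable.

Take $\K=\{1,2,\dots\}$. Then $\K\cong\mathbb N$, so $[\K,\Set]$ is abstractly equivalent to $\Set[\T]$. But $H_0$ is the empty functor, which is not flat. Thus, for a given subcategory $\K$, condition (i) is not necessary for an abstract equivalence, and the theorem has to be read as a statement about $p$.

\subsection{The theory of objects}

Let $\T$ have one sort and no symbols or axioms. Then $H_Mc=M^c$, and the finitely presentable models are the finite sets.

For $\K=\{\emptyset\}$, the functor $H_M$ has value $1$ and is flat, while $LH_M=0$. So (i) holds and (ii) fails. For $\K=\{1\}$, the canonical arrow $H_M\otimes P\to M$ is always invertible, but $H_M$ is flat only when $M\cong1$. So neither (i) nor (ii) can be omitted.

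Finally, let $\K$ consist of the finite cardinals and $\mathbb N$. It has finite colimits, which $H_M$ sends to limits, so $H_M$ is flat. Since $P\cong Y1$, we have $LF\cong F1$, and (ii) holds as well. Now let $Fc$ be the set of maps $c\to\mathbb N$ with finite image. This functor is a filtered colimit of representables, hence flat, and $LF\cong\mathbb N$. The identity of $\mathbb N$ is not in the image of $\eta_F(\mathbb N)$, so (iii)(b) fails. The redundancy of (iii) therefore depends on the finite presentability of the objects of $\K$.

\end{document}
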